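# Sharp stability exponents for degree-2 Rossby–Haurwitz waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wang and Zuo proved that degree-2 Rossby–Haurwitz waves are orbitally stable. We study how far a solution that starts $\varepsilon$-close to the orbit can move. The optimal exponent of $\varepsilon$ is $1$, $4/5$, $2/3$ or $1/2$ on explicit classes of waves, and the lower bounds are realized by smooth Euler solutions. We also prove Hölder stability in every $L^p$, $1<p<\infty$, and classify equimeasurable waves. Finally, we show that the optimal exponent for the Kolmogorov flow on the square torus is $4/5$.

## 1. Introduction

Let $\mathbf x=(x,y,z)\in\mathbb S^2$ have longitude $\varphi$. Integrals are taken with respect to normalized area, and $\|\cdot\|$ is the $L^2$ norm. Let $E_j$ be the space of spherical harmonics of degree $j$, with projection $\Pi_j$. Put $G=(-\Delta)^{-1}$ and $\{\phi,\psi\}=\mathbf x\cdot(\nabla\phi\times\nabla\psi)$. The Euler equation for the absolute vorticity on a sphere rotating with speed $\omega$ is
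$$\partial_t\zeta=\{G\zeta-\omega z,\zeta\}.$$
All solutions below are smooth and have mean zero. They exist globally [T].

A degree-2 Rossby–Haurwitz wave is the rigidly rotating solution with initial value
$$f=\alpha z+Y,\qquad Y=a(3z^2-1)+2bxz+2cyz+d(x^2-y^2)+2exy\neq0 .$$
Put $B=b+ic$ and $D=d+ie$. Let $\mathcal O$ be the orbit of $f$ under rotations about the polar axis if $\alpha\ne0$, and under $SO(3)$ if $\alpha=0$. Define the stability modulus, using $L^2$ distances, by
$$\Lambda(\varepsilon)=\sup\{\operatorname{dist}(\zeta_t,\mathcal O):\ t\ge0,\ \operatorname{dist}(\zeta_0,\mathcal O)\le\varepsilon\}.$$
A change of frame removes $\omega$ without changing these distances, so we take $\omega=0$. Implicit constants may depend on $f$ and $p$, and $\varepsilon$ is always small.

### Previous results

Cao, Wang and Zuo [CWZ] proved a conjecture of Constantin and Germain [CG]: the orbit $\mathcal O$ is stable in $L^p$ for $1<p<\infty$. Their compactness proof gives no rate.

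Delgadino and Melzi [DM] obtained $\Lambda\lesssim\varepsilon^{1/2}$ by the Casimir method of Wirosoetisno–Shepherd [WS] and Elgindi [E]. They also state that $\Lambda\lesssim\varepsilon$ whenever $\alpha=0$ or $B\ne0$.

On the square torus, Elgindi [E] proved the bound $\varepsilon^{1/2}$ for the first-shell shear and cellular flows and asked whether it is sharp. Optimality of the exponents in [DM, E] is recorded as open in [WWZ]. The difficulty of obtaining rates for $p\ne2$ is noted, for the disk, in [WW].

### Results

After a rotation preserving $\mathcal O$, each wave belongs to one of the three classes below. Indeed, if $\operatorname{Im}(B^2\bar D)=0$, a polar rotation makes $c=e=0$, so that $f$ has the mirror symmetry $y\mapsto-y$.

**Theorem 1.**

**(G) Generic waves.** If $\alpha\neq0$ and $\operatorname{Im}(B^2\bar D)\ne0$, or if $\alpha=0$ and $f$ is not axisymmetric, then $\Lambda\asymp\varepsilon$.

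**(Z) Zonal waves.** Let $B=D=0$.

- (Z1) If $|\alpha|>6|a|$, then $\Lambda\asymp\varepsilon$.
- (Z2) If $|\alpha|=6|a|$, then $\Lambda\lesssim\varepsilon^{4/5}$.
- (Z3) If $0\le|\alpha|<6|a|$, then $\Lambda\asymp\varepsilon^{4/5}$.

**(M) Mirror-symmetric waves.** Let $\alpha\ne0$, $c=e=0$ and $(b,d)\ne(0,0)$. Then $\Lambda\lesssim\varepsilon^{1/2}$. Put
$$J=b^2-6ad-2d^2,\qquad K=\tfrac12|\alpha|\sqrt{b^2+4d^2}.$$

- (M1) If $b\neq0$ and $|J|<K$, then $\Lambda\asymp\varepsilon^{1/2}$.
- (M2) If $b=0$ and $|\alpha|>6|a|+2|d|$, then $\Lambda\asymp\varepsilon^{1/2}$.
- (M3) If $b\ne0$ and $J>K$, then $\varepsilon^{2/3}\lesssim\Lambda\lesssim\varepsilon^{2/3}|\log\varepsilon|^{1/3}$.
- (M4) If $b\ne0$ and $J<-K$, then $\Lambda\lesssim\varepsilon^{2/3}$.

The new parts are all lower bounds with exponent below $1$, and all upper bounds with exponent $4/5$ or $2/3$. Case (Z1) is a version of Arnold's stability argument for monotone vorticity; compare [T]. Case (G) and the general bound $\varepsilon^{1/2}$ appear in [DM].

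However, (Z3), (M1) and (M3) show that the Lipschitz assertions in Theorems 1.2 and 1.3 of the arXiv version of [DM] fail in their stated generality. For example, $3z^2-1$ has optimal exponent $4/5$. The wave $\alpha z+2xz$ has optimal exponent $1/2$ for $|\alpha|>2$ and $2/3$ for $0<|\alpha|<2$. We therefore prove all upper bounds independently.

The optimal exponent remains undetermined in (Z2), in (M4), and for the mirror-symmetric waves outside (M1)–(M4).

The next theorem makes both main theorems of [CWZ] quantitative for every $p$.

**Theorem 2.** Let $1<p<\infty$ and $\gamma_p=\min(p/4,\,1/2,\,2/p)$. For every $f$,
$$\operatorname{dist}_{L^p}(\zeta_0,\mathcal O)\le\varepsilon\quad\Longrightarrow\quad\sup_{t\ge0}\operatorname{dist}_{L^p}(\zeta_t,\mathcal O)\lesssim\varepsilon^{\gamma_p}.$$
For $2\le p\le4$ this is sharp in cases (M1) and (M2).

In [CWZ, §6.2] it is conjectured that equimeasurable elements of $\alpha z+E_2$ differ by an element of $O(2)$ acting on $(x,y)$. The conjecture has exactly one exception.

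**Theorem 3.** Let $\alpha\neq0$. Two distinct $O(2)$-orbits in $\alpha z+E_2$ are equimeasurable if and only if they are the orbits of
$$f_\pm=\tfrac\alpha2\big(2z\pm(3z^2-1)+2\sqrt2\,(x^2-y^2)\big).$$

Finally, we answer Elgindi's question for the shear flow.

**Theorem 4.** For the Euler equation on $(\mathbb R/2\pi\mathbb Z)^2$, the set of translates of the vorticity $\cos y$ has stability modulus $\Lambda\asymp\varepsilon^{4/5}$.

## 2. Reduction to the first two shells

On mean-zero functions, put
$$L=1-6G+2\Pi_1 .$$
This operator vanishes on $E_1\oplus E_2$ and satisfies $\frac12\le L\le1$ on $E_{\ge3}$. Energy, enstrophy and $\Pi_1\zeta$ are conserved [CG]. Hence $\langle\zeta,L\zeta\rangle$ is conserved.

Following Burton [Bu], let $F_t$ be the passive scalar transported by the flow of $\zeta$, with $F_0=f$. It is equimeasurable with $f$. Put $g_t=\alpha z+\Pi_2\zeta_t$.

**Lemma 5.** If $\|\zeta_0-f\|_p\le\varepsilon$, then for all $t$,
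$$\|F_t-g_t\|\lesssim\varepsilon^{\min(1,p/2)},\qquad\|\zeta_t-g_t\|_p\lesssim\varepsilon^{\min(p/2,2/p)}.$$

*Proof.* The difference $\rho=\zeta-F$ is transported. Thus $\|\rho\|_p\le\varepsilon$ and $\|\rho\|$ is constant. Therefore
$$\langle\zeta,L\zeta\rangle-\|\rho\|^2=\langle F,LF\rangle+2\langle LF,\rho\rangle+\langle\rho,(L-1)\rho\rangle$$
is conserved. The last term is $O(\varepsilon^2)$, because $L-1$ maps $L^p$ to $L^\infty$. Since $LF_0=0$,
$$\|LF\|^2\le\langle F,LF\rangle\lesssim\varepsilon\|LF\|_{p'}+\varepsilon^2 .$$
The function $LF$ is uniformly bounded, so $\|LF\|_{p'}\lesssim\|LF\|^{\min(1,2/p')}$. This gives $\|\Pi_{\ge3}F\|\le2\|LF\|\lesssim\varepsilon^{\min(1,p/2)}$.

The components of $F-g$ in $E_1\oplus E_2$ are $O(\varepsilon)$, which proves the first estimate. The second follows from $\|\rho\|_p\le\varepsilon$ and interpolation with $\|F-g\|_\infty\lesssim1$. ∎

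## 3. The distribution of a wave

As in [CWZ, Lemma A.2], the $O(2)$-orbits in $E_2$ are separated by
$$I=(a,u,v,w)=\big(a,\ |B|^2,\ |D|^2,\ \operatorname{Re}(B^2\bar D)\big).$$
Write $Y=\mathbf x^TA\mathbf x$ with $A$ symmetric and traceless, and define
$$P(\mu)=\det(\mu-A)=\mu^3-(3a^2+u+v)\mu-(2a^3+au-2av+w),$$
$$R(\mu)=\mu+\frac{\alpha^2}4\,\mathbf e_3^T(\mu-A)^{-1}\mathbf e_3=\mu+\frac{\alpha^2}{4}\,\frac{(\mu+a)^2-v}{P(\mu)} .$$

**Lemma 6.** For large $\mu$,
$$\int(R(\mu)-f)^{-3/2}=\frac1{R'(\mu)\sqrt{P(\mu)}},\qquad\int(R(\mu)-f)^{-1/2}=\frac12\int_\mu^\infty P^{-1/2}.\tag{1}$$

*Proof.* Put $\mathbf m=\frac\alpha2(\mu-A)^{-1}\mathbf e_3$. Then $R'=1-|\mathbf m|^2>0$, and on the sphere
$$R-f=(\mathbf x-\mathbf m)^T(\mu-A)(\mathbf x-\mathbf m).$$
Write $\mathbf x=\mathbf m+r(\theta)\theta$ with $\theta\in\mathbb S^2$ and $r>0$. The area element is $r^2n^{-1}d\theta$, where
$$n=\mathbf x\cdot\theta=\sqrt{1-|\mathbf m|^2+(\mathbf m\cdot\theta)^2},\qquad r(\pm\theta)=n\mp\mathbf m\cdot\theta .$$
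The average of $1/(nr)$ over $\pm\theta$ is $1/(1-|\mathbf m|^2)$. Also $\int(\theta^T(\mu-A)\theta)^{-3/2}d\theta=P^{-1/2}$, by the volume formula for an ellipsoid. This proves the first identity. Multiplying it by $R'/2$ and integrating gives the second. ∎

Expand the second identity in powers of $\mu^{-1/2}$. The result is a triangular system that expresses the moments $M_k=\int f^k$ as polynomials in $I$. With these polynomials, the identity holds as a formal series for every $I\in\mathbb R^4$. In particular, as in [CWZ, §6.2],
$$M_2=\tfrac13\alpha^2+\tfrac4{15}(3a^2+u+v),\qquad M_3=\tfrac4{35}(4a^3+7\alpha^2a+2au-4av+2w).\tag{2}$$

**Lemma 7.** If $\alpha\neq0$, the gradients $\nabla_IM_k$, $k\ge2$, span $\mathbb R^4$ at $I(f)$.

*Proof.* Let a dot denote the derivative in a direction $\dot I$ for which all $\dot M_k$ vanish. Put $W=\dot R/R'$, a rational function that is $O(\mu^{-2})$ at infinity. Differentiating (1) gives
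$$P^{-1/2}W=\tfrac12\int_\mu^\infty\dot P\,P^{-3/2},\qquad\text{so}\qquad P'W-2PW'=\dot P.$$
Suppose that $W$ has a pole of order $n\ge1$ at a point where $P$ vanishes to order $m\ge0$. The leading coefficient of $P'W-2PW'$ there is proportional to $m+2n\ne0$. Its order is therefore exactly $m-n-1$, which must be nonnegative.

Since $A\ne0$, we have $m\le2$. So the only possible pole is a simple pole at a double root of $P$. A rational function with at most one pole, which is simple, and with decay $O(\mu^{-2})$ vanishes identically. Thus $\dot R=\dot P=0$. The formulas for $R$ and $P$ give $\dot a=\dot v=0$, and then $\dot u=\dot w=0$. ∎

**Proof of Theorem 3.** Let $f,\tilde f\in\alpha z+E_2$ be equimeasurable with $I\ne\tilde I$. By (2), both have nonzero $E_2$ component.

Let $\wp(\tau)\sim\tau^{-2}$ be the possibly degenerate Weierstrass function with $\wp'^2=4P(\wp)$. Its poles form its period group $\mathcal L$, which has rank two if $P$ has simple roots and rank one otherwise. It takes the simple roots of $P$ exactly at half-periods, and it omits a double root. Hence the pole set of $U=R\circ\wp$ lies between $\mathcal L$ and $\frac12\mathcal L$.

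By (1), for small $\tau>0$ the function $U(\tau)$ is the inverse of $t\mapsto\int(t-f)^{-1/2}$. Therefore $U=\tilde U$, which gives $\tilde{\mathcal L}\subset\frac12\mathcal L$ and $\mathcal L\subset\frac12\tilde{\mathcal L}$. Also $\mathcal L\ne\tilde{\mathcal L}$, since otherwise $P=\tilde P$, $R=\tilde R$ and $I=\tilde I$.

In rank one, one group would be twice the other. The roots of $P$ and $\tilde P$ would then differ by a factor of $4$, contradicting $M_2=\tilde M_2$. So both groups have rank two.

The period group $\Gamma$ of $U$ contains both groups, and we may assume $\Gamma\ne\mathcal L$. Let $\lambda_1<\lambda_2<\lambda_3$ be the eigenvalues of $A$, and let $\beta_i$ be the components of $\alpha\mathbf e_3$ in an orthonormal eigenbasis. The double-pole coefficient of $U$ is $1$ at the origin. At the half-period corresponding to $\lambda_i$ it is
$$\kappa_i=\frac{\beta_i^2}{4P'(\lambda_i)},\qquad\text{and}\qquad\kappa_2\le0\le\kappa_1,\kappa_3 .$$
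Every element of $\Gamma$ is a pole, so some half-period, say the $i$th, lies in $\Gamma$. Then $\kappa_i=1$ and the other two coefficients are equal. The signs force those two to vanish. Thus $\mathbf e_3$ is an eigenvector, with eigenvalue $2a$, and
$$u=w=0,\qquad\alpha^2=4P'(2a)=4(9a^2-v).\tag{3}$$
Moreover, the pole set of $U$ is exactly $\Gamma$. Since $\alpha\ne0$, there is a pole outside $\tilde{\mathcal L}$. So $\Gamma\neq\tilde{\mathcal L}$, and (3) also holds for $\tilde f$.

Equality of $M_2$ now gives $\tilde v=v$ and $\tilde a=-a\ne0$. Equality of $M_3$ gives $4a^2+7\alpha^2=4v$. Hence $v=8a^2$ and $\alpha^2=4a^2$, which is the stated pair.

Conversely, scale so that $\alpha=2$. For $f_+$ we have
$$P=(\mu-2)(\mu^2+2\mu-7),\qquad R=\mu+\frac1{\mu-2},\qquad R'^2P=R^3-16R.$$
Thus $\int(t-f_+)^{-3/2}=(t^3-16t)^{-1/2}$, and all odd moments of $f_+$ vanish. Since $f_-(x,y,z)=-f_+(y,x,-z)$, the two bounded functions have the same moments and are equimeasurable. ∎

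## 4. Upper bounds

We first record two normal forms.

*Zonal waves.* Scaling and the symmetry $\zeta\mapsto-\zeta(x,-y,z,t)$ allow us to take $a=1/3$. Then
$$f=(z-z_0)^2+m_0,\qquad z_0=-\alpha/2.\tag{4}$$
Cases (Z1), (Z2), (Z3) correspond to $|z_0|>1$, $|z_0|=1$, $|z_0|<1$.

*Mirror-symmetric waves.* Here $f=q(x,z)$, where
$$q=\alpha z+a(3z^2-1)+2bxz+d(2x^2+z^2-1).$$
The Hessian determinant of $q$ is $-4J$. If $J=0$, then $q$ has no critical point. Otherwise its critical point is $\frac{\alpha}{2J}(-b,2d)$, of norm $K/|J|$.

Thus $q$ has no critical point in the closed unit disc in cases (M1) and (M2). In (M3) and (M4), $f$ has two mirror-image critical points $p_\pm$, at which $xy\neq0$. They are nondegenerate saddles in (M3) and nondegenerate global extrema in (M4).

**Proposition 8.** Let $g\in\alpha z+E_2$ and let $F$ be equimeasurable with $f$. Suppose that $s=\operatorname{dist}(g,\mathcal O)$ and $\delta=\|g-F\|$ are sufficiently small. Then $s\lesssim\delta^{1/2}$. Moreover,
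$$s\lesssim\delta\ \text{ in (G)},\quad s\lesssim\delta^{4/5}\ \text{ in (Z3)},\quad s\lesssim\delta^{2/3}|\log\delta|^{1/3}\ \text{ in (M3)},\quad s\lesssim\delta^{2/3}\ \text{ in (M4)}.$$

*Proof.* **The general bound and (G).** Since $g$ and $F$ are bounded, $|M_k(g)-M_k(f)|\lesssim_k\delta$.

If $\alpha=0$, formula (2) controls the coefficients of $P$ to order $\delta$. The eigenvalues are therefore controlled to order $\delta$ if they are simple, and to order $\delta^{1/2}$ otherwise. They determine the $SO(3)$-orbit.

If $\alpha\ne0$, Lemma 7 and the inverse function theorem give
$$|I(g)-I(f)|\lesssim\delta.\tag{5}$$
Denote the coefficients of $g$ by primes. If $B=0$, rotate so that $D,D'\ge0$. Then (5) gives $s\lesssim\delta^{1/2}$. If $B\neq0$, rotate so that $B,B'>0$. Then $g$ is close to $f$, and
$$|a'-a|+|b'-b|+|d'-d|+|e'^2-e^2|\lesssim\delta.\tag{6}$$
This gives $s\lesssim\delta$ if $e\ne0$, which is case (G), and $s\lesssim\delta^{1/2}$ if $e=0$.

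**(Z3).** Rotate $g$ so that $f$ is its nearest point on $\mathcal O$, and write $g=f+X$, so $\|X\|=s$. If $\alpha=0$, minimality forces the $xz$ and $yz$ components of $X$ to vanish.

We may assume $\delta\le s^{5/4}$. Since $2\langle f,X\rangle+s^2=O(\delta)$, the zonal component of $X$ is $O(s^{5/4})$. The nonzonal component restricts on the circle $z=z_0$ to a mean-zero trigonometric polynomial of degree at most two and norm $\gtrsim s$.

Since $\|\nabla X\|_\infty\lesssim s$, it follows that $X\le-\kappa s$ on a disc of fixed radius centered on that circle, for a fixed $\kappa>0$. By (4), $g\le m_0-\kappa s/2$ on a set of measure $\gtrsim s^{1/2}$. But $F\ge m_0$. Hence $\delta\gtrsim s^{5/4}$.

**(M3) and (M4).** By (6), $g=f_\sigma+O(\delta)$, where $f_\sigma=f+2\sigma xy$. After a reflection we may assume $\sigma>0$. It suffices to bound $\sigma$, knowing that $\|f_\sigma-F\|\lesssim\delta$.

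In (M4), near one of $p_\pm$ the function $f_\sigma$ leaves the range of $f$ by an amount $\gtrsim\sigma$, on a disc of area $\gtrsim\sigma$. Thus $\delta\gtrsim\sigma^{3/2}$.

In (M3), put $t_0=f(p_\pm)$. The level set $q=t_0$ consists of two lines crossing inside the unit disc. They are transverse to its boundary, so $p_\pm$ are the only critical points of $f$ at this level.

For $m\in C_c^\infty(\mathbb R^2)$, the density of $\xi_1\xi_2$ under $m\,d\xi$ is $\int m(\xi,t/\xi)|\xi|^{-1}d\xi$. Splitting at $|\xi|=|t|^{1/2}$ shows that this is $-2m(0)\log|t|$ plus a continuous function. By the Morse lemma with parameters and a partition of unity, the density of $f_\sigma$ near $t_0$ is therefore
$$-\sum_\pm A_\pm(\sigma)\log|t-t_\pm(\sigma)|+H(\sigma,t).$$
Here $H$ is continuous, $A_\pm(\sigma)=A_0+O(\sigma)$ with $A_0>0$, and $t_\pm(\sigma)=t_0\pm\kappa\sigma+O(\sigma^2)$ with $\kappa>0$.

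Fix a nonzero $\Phi\ge0$ in $C_c^\infty((2\kappa,3\kappa))$, and put $\Phi_\sigma(t)=\Phi((t-t_0)/\sigma)$. Then
$$\int\big[\Phi_\sigma(f_\sigma)-\Phi_\sigma(F)\big]=-A_0\sigma\int\Phi(\tau)\log(1-\kappa^2/\tau^2)\,d\tau+o(\sigma)\gtrsim\sigma .$$
The integrand on the left is $O(\sigma^{-1}|f_\sigma-F|)$ and is supported on a set of measure $O(\sigma|\log\sigma|)$. Cauchy–Schwarz gives $\sigma^{3/2}\lesssim\delta|\log\sigma|^{1/2}$, which implies the claim. ∎

Now suppose $\operatorname{dist}_{L^p}(\zeta_0,\mathcal O)\le\varepsilon$, and rotate so that $\|\zeta_0-f\|_p\le\varepsilon$. Apply Proposition 8 to $g_t$ and $F_t$. The distance from $g_t$ to $\mathcal O$ is continuous in $t$ and initially $O(\varepsilon)$. By Lemma 5 and Proposition 8, it can never reach the boundary of the range in which the proposition applies. This proves the estimate in Theorem 2 and all upper bounds in Theorem 1, except (Z1) and (Z2).

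**(Z1) and (Z2).** Here $\ell=|z-z_0|$ is affine in $z$ on the sphere. Put $\Phi(t)=\frac23(t-m_0)_+^{3/2}$, so that $\Phi'(f)=\ell$. With $r=\zeta-f$, the quantity
$$\mathcal B=\int\big[\Phi(f+r)-\Phi(f)-\ell r\big]$$
is conserved. Its integrand lies between $0$ and $\min(r^2/\ell,|r|^{3/2})$. So $\mathcal B\lesssim\varepsilon^2$ in (Z1). In (Z2), splitting at $\ell=\nu=\varepsilon^{2/5}$ gives
$$\mathcal B\lesssim\varepsilon^2/\nu+\varepsilon^{3/2}\nu^{1/4}\lesssim\varepsilon^{8/5}.$$
On a hemisphere $S_+$ where $\ell\ge1$, the integrand is $\gtrsim\min(r^2,|r|)$. Hence $\|r\|_{L^1(S_+)}\lesssim\mathcal B^{1/2}$. Lemma 5 gives $\|r-\Pi_2r\|\lesssim\varepsilon$, and $\|\cdot\|_{L^1(S_+)}$ is a norm on $E_2$. Therefore $\|r\|\lesssim\varepsilon+\mathcal B^{1/2}$, as required.

## 5. Lower bounds

The bound $\Lambda\gtrsim\varepsilon$ holds already at $t=0$. For the other bounds we use data with $\Pi_1\zeta_0=\alpha z$. Then $6G\zeta=\zeta-L\zeta+2\alpha z$. After passing to a rotating frame and rescaling time, the equation becomes
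$$\partial_t\zeta=\{\zeta,L\zeta\}.$$
Write $\zeta=f+r$ and $r=X+h$, with $X\in E_2$ and $h\in E_{\ge3}$. Our data will satisfy $\|h_0\|\lesssim\varepsilon$. Conservation of $\langle h,Lh\rangle$ then gives $\|h\|\lesssim\varepsilon$ for all time.

The form $\langle\phi_1,\{\phi_2,\phi_3\}\rangle$ is alternating, and $r=Lh+6Gr$. Thus every smooth test function $\phi$ satisfies
$$\frac{d}{dt}\langle r,\phi\rangle=\langle r,\partial_t\phi\rangle+\langle Lh,\{\phi,f\}\rangle+6\langle Lh,\{\phi,Gr\}\rangle.\tag{7}$$
Sobolev embedding bounds the last term:
$$|\langle Lh,\{\phi,Gr\}\rangle|\lesssim\varepsilon\big(\|\nabla\phi\|\,\|X\|+\varepsilon\|\nabla\phi\|_4\big).\tag{8}$$
If $Lh_0=\varepsilon\chi$, conservation of $\langle h,Lh\rangle$ also gives
$$\|Lh-\varepsilon\chi\|^2\le\langle h-h_0,L(h-h_0)\rangle=2\varepsilon\langle h_0-h,\chi\rangle.\tag{9}$$
Finally, the $SO(3)$-orbit of $f$ is a compact submanifold containing $\mathcal O$. Its tangent space at $f$ is $\mathcal T=\{\{f,\ell\}:\ell\in E_1\}$. Hence, for small $r$,
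$$\operatorname{dist}(f+r,\mathcal O)\ge\operatorname{dist}(r,\mathcal T)-C\|r\|^2.\tag{10}$$

### 5.1. Case (Z3)

Use (4). Put $\eta=z-z_0$, $g=(x+iy)^2$, $T=\varepsilon^{-2/5}$, and
$$k(\tau,\eta)=\int_0^\tau(\tau-\xi)\exp(4i\eta\xi)\,d\xi,\qquad\phi(t)=\operatorname{Re}\big[g\,k(T-t,\eta)\big].$$
We have $\{\cdot,f\}=2\eta\partial_\varphi$ and $4i\eta k=\partial_\tau k-\tau$. Therefore
$$\partial_t\phi+\{\phi,f\}=-(T-t)\operatorname{Re}g\in E_2,\qquad\phi(T)=0 .$$
Since $Lh\perp E_2$, the first two terms on the right of (7) add up to $6\langle Gr,\partial_t\phi\rangle$. We claim that, uniformly in $t$ and $T$,
$$|\langle Gr,\partial_t\phi\rangle|\lesssim\|r\|.\tag{11}$$

Put $H(z)=\int g\,Gr\,d\varphi$. The embedding $H^2\subset C^{1/2}$ and the condition $|z_0|<1$ give
$$|H(z_0)|\lesssim\|r\|,\qquad|H(z)-H(z_0)|\lesssim|\eta|^{1/2}\|r\|.$$
The kernel $\partial_\tau k=(\exp(4i\tau\eta)-1)/(4i\eta)$ is $O(|\eta|^{-1})$. Its integral over $-1\le z\le1$ is bounded uniformly in $\tau$, because over an interval symmetric about $z_0$ it is a sine integral. This proves (11).

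Next, $k(\tau,\eta)=\tau^2k_1(\tau\eta)$, where $k_1(0)=\frac12$ and $|k_1(s)|+|k_1'(s)|\lesssim(1+|s|)^{-1}$. Consequently, for $0\le t\le T$,
$$\|\phi(0)\|\asymp T^{3/2},\qquad\|\nabla\phi\|\lesssim T^{5/2},\qquad\|\nabla\phi\|_4\lesssim T^{11/4}.$$

Take $r_0=\varepsilon\phi(0)/\|\phi(0)\|$. This function is smooth and has azimuthal wavenumbers $\pm2$, so it is orthogonal to $E_0\oplus E_1$. Let $S=\sup_{[0,T]}\|r\|$. Integrating (7), and using (8) and (11), gives
$$\varepsilon T^{3/2}\lesssim TS+T\varepsilon\big(T^{5/2}S+T^{11/4}\varepsilon\big).$$
That is, $\varepsilon^{4/5}\lesssim S+\varepsilon^{9/10}$. So at some time $\|r\|$ equals a fixed positive multiple of $\varepsilon^{4/5}$.

The solution is invariant under $\varphi\mapsto\varphi+\pi$, whereas the elements of $\mathcal T$ change sign. Thus $r\perp\mathcal T$, and (10) gives $\Lambda\gtrsim\varepsilon^{4/5}$.

### 5.2. Cases (M1) and (M3)

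These cases use drift along a Jordan block of the linearized equation. A related mechanism for solitary waves appears in [CP]. Here, identity (9) controls the error without losing derivatives.

**Lemma 9.** Let $\frac12\le\gamma<1$, $s=\varepsilon^\gamma$, and $g\in(E_1\oplus E_2)\setminus\mathcal T$. Suppose there are smooth functions $\chi_\varepsilon$, bounded in $L^2$, with $\Pi_2\chi_\varepsilon=0$ and
$$\|\{f,\chi_\varepsilon\}-g\|+s\|\nabla\chi_\varepsilon\|+\varepsilon\|\nabla\chi_\varepsilon\|_4\lesssim\varepsilon/s.\tag{12}$$
Then $\Lambda\gtrsim\varepsilon^\gamma$.

*Proof.* Put $\chi=\Pi_{\ge3}\chi_\varepsilon$ and $Q=\Pi_2\{f,\chi\}$. The brackets $\{f,\chi\}$ and $\{f,\chi_\varepsilon\}$ differ by a bounded element of $\mathcal T$. Also $\Pi_1\{f,\chi\}=0$, because $\chi\perp\mathcal T$. Hence
$$\|Q\|\lesssim1,\qquad\operatorname{dist}(Q,\mathcal T)\gtrsim1,\qquad\|\Pi_{\ge3}\{f,\chi\}\|\lesssim\varepsilon/s.$$

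Take $r_0=\varepsilon L^{-1}\chi$ and $T=\theta s/\varepsilon$, where $0<\theta<1$. Enstrophy conservation gives $\|X\|\lesssim1$. Using (7) and (8) with $\phi\in E_2$, we get $\|\dot X\|\lesssim\varepsilon$. So $\|X\|\lesssim s$ on $[0,T]$.

Now take $\phi=\chi$. By (8), (12) and $s\le\varepsilon/s$, we get $|\frac d{dt}\langle h,\chi\rangle|\lesssim\varepsilon^2/s$. Then (9) gives
$$\|Lh-\varepsilon\chi\|\lesssim\sqrt\theta\,\varepsilon\qquad\text{on }[0,T].$$
Returning to $\phi\in E_2$, we find $\|\dot X-\varepsilon Q\|\lesssim\varepsilon(\sqrt\theta+s)$. Thus
$$r(T)=\theta sQ+O(\theta^{3/2}s+s^2+\varepsilon).$$
Fix $\theta$ small. Then (10) gives $\Lambda(C\varepsilon)\gtrsim s$. ∎

When $b\ne0$ and $\chi_\varepsilon$ is even in $y$, the condition $\Pi_2\chi_\varepsilon=0$ can always be arranged. To see this, note that the map $(a,b,d)\mapsto I=(a,b^2,d^2,b^2d)$ is an immersion. By Lemma 7, no nonzero even element of $E_2$ is orthogonal to all powers of $f$. So finitely many of the $\Pi_2(f^k)$ span the even part of $E_2$. We can therefore remove $\Pi_2\chi_\varepsilon$ by adding a polynomial in $f$ of fixed degree with bounded coefficients. This preserves (12).

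**(M1).** For $\chi=\chi(x,z)$,
$$\{f,\chi\}=y\,(q_z\chi_x-q_x\chi_z).\tag{13}$$
Suppose that $q$ has no critical point in the closed unit disc. We claim that, for every affine function $l(x,z)$, the equation $\{f,\chi\}=yl$ has a smooth solution $\chi(x,z)$.

The image of a slightly larger closed disc under $\nabla q$ is compact and convex, and it avoids $0$. So there are linear coordinates $(\xi_1,\xi_2)$ with $\partial_{\xi_1}q>0$ on that disc. Then $(q,\xi_2)$ are global coordinates on it. In these coordinates, $q_z\partial_x-q_x\partial_z$ is a nonvanishing multiple of $\partial_{\xi_2}$. Divide $l$ by this multiple, cut off outside the unit disc, and integrate in $\xi_2$. This proves the claim.

The functions $yl$ form a three-dimensional subspace of $E_1\oplus E_2$. The part of $\mathcal T$ that is odd in $y$ is spanned by $\{f,x\}$ and $\{f,z\}$. So we can choose $g=yl\notin\mathcal T$. Lemma 9 applies with $\gamma=1/2$ and $\chi_\varepsilon$ independent of $\varepsilon$.

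**(M3).** Write $q=t_0+\xi_1\xi_2$, where $\xi_1,\xi_2$ are affine coordinates on the $(x,z)$-plane. By (13), $\{f,\chi\}=\kappa y\,\mathcal D\chi$, where $\kappa\ne0$ and $\mathcal D=\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}$. All elements of $\mathcal T$ vanish at $p_\pm$, so $g=\kappa y\notin\mathcal T$. Put
$$\chi_\varepsilon=\frac14\log\frac{\xi_1^2|\xi|^2+\nu^2}{\xi_2^2|\xi|^2+\nu^2},\qquad\nu=\varepsilon^{2/3}.$$
Direct computation gives, on the unit disc,
$$|\chi_\varepsilon|\le\tfrac12\big|\log|\xi_1/\xi_2|\big|,\qquad|\nabla\chi_\varepsilon|\lesssim\sum_j\min(|\xi_j|^{-1},\nu^{-1}),$$
$$0\le1-\mathcal D\chi_\varepsilon=\sum_j\frac{\xi_j^2}{|\xi|^2}\,\frac{\nu^2}{\xi_j^2|\xi|^2+\nu^2}\le\min(1,2\nu^2|\xi|^{-4}).$$
Each $\xi_j$ is uniformly distributed on an interval under spherical area, and $\xi$ is a local coordinate system at $p_\pm$. Therefore
$$\|\chi_\varepsilon\|\lesssim1,\quad\|\{f,\chi_\varepsilon\}-g\|\lesssim\nu^{1/2},\quad\|\nabla\chi_\varepsilon\|\lesssim\nu^{-1/2},\quad\|\nabla\chi_\varepsilon\|_4\lesssim\nu^{-3/4}.$$
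So (12) holds with $\gamma=2/3$, and Lemma 9 applies.

### 5.3. Case (M2)

Now $f$ is even in both $x$ and $y$, and the solvability claim after (13) applies to both mirrors. Put $g_1=2xz$ and $g_2=2yz$, and choose smooth $\chi_j$ with $\{f,\chi_j\}=g_j$.

Reflections reverse the bracket. We may therefore take $\chi_1$ even in $x$ and odd in $y$, and $\chi_2$ odd in $x$ and even in $y$. Put
$$\Omega=\langle\chi_2,g_1\rangle=-\langle\chi_1,g_2\rangle .$$
If $\Omega=0$, then $\Pi_2\chi_2=0$. Since $\mathcal T\cap E_2=\mathbb R\,xy$, Lemma 9 applies with $\gamma=1/2$. Assume from now on that $\Omega\ne0$.

**A Casimir.** By Lemma 7 there is a polynomial $\Phi$ such that, for $g\in\alpha z+E_2$ near $f$,
$$\int\Phi(g)=\int\Phi(f)+\frac{\Omega}{2d}\,w(g)+O(|I(g)-I(f)|^2).$$
Add a linear term so that $\psi=\Phi'(f)$ has mean zero, and cut $\Phi$ off outside a neighborhood of the range of $f$. The invariant $w$ vanishes to second order at $f$, and $w(f+\beta_1g_1+\beta_2g_2)=d(\beta_1^2-\beta_2^2)$. Hence
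$$\Pi_2\psi=0,\qquad\int\Phi''(f)g_1^2=\Omega=-\int\Phi''(f)g_2^2.\tag{14}$$
By parity, $\psi=\kappa z+\chi$ for some $\kappa\in\mathbb R$ and $\chi\in E_{\ge3}$.

**The solution.** Take
$$r_0=\varepsilon L^{-1}\chi+N\varepsilon\,\Omega^{-1}(g_1-g_2),$$
where $N\ge1$ will be fixed. The constants below do not depend on $N$, provided $\varepsilon$ is small in terms of $N$.

By (5), the coefficients $a(t)$ and $|D(t)|$ of $\Pi_2\zeta$ stay within $O(N\varepsilon)$ of $a$ and $|d|$. Rotate the solution by a smooth time-dependent angle so that $D(t)$ stays real. Then, for a scalar function $\lambda(t)$,
$$\partial_t\zeta=\{\zeta,V\},\qquad V=Lh+\lambda z,\qquad\langle r,xy\rangle=0.$$
Let $\beta_j(t)$ be the coefficient of $g_j$ in $X$, and put $m=\|r\|+N\varepsilon$. Then $m\lesssim|\beta|+N\varepsilon$. Suppose, for a contradiction, that $m\le\theta\sqrt\varepsilon$ for all $t\ge0$, where $\theta<1$ is a small constant.

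Conservation of $\int\Phi(\zeta)$ and Taylor's formula give $|\langle h-h_0,\chi\rangle|\lesssim m^2$. By (9), $\|Lh-\varepsilon\chi\|\lesssim\sqrt\varepsilon\,m$. As in (7) and (8), each fixed smooth $\phi$ satisfies
$$\frac d{dt}\langle r,\phi\rangle=\langle V,\{\phi,f+X\}\rangle+O(\varepsilon^2+\varepsilon|\lambda|).\tag{15}$$

First take $\phi=\{f,z\}=-4dxy$. The left side vanishes. Also $\langle\psi,\{\phi,f\}\rangle=0$ and $\langle z,\{\phi,f\}\rangle=\|\phi\|^2$. It follows that $|\lambda-\varepsilon\kappa|\lesssim\sqrt\varepsilon\,m+|\lambda|m$. Absorbing the last term, we obtain
$$|\lambda|\lesssim\varepsilon,\qquad\|V-\varepsilon\psi\|\lesssim\sqrt\varepsilon\,m.$$

Next put $Z_j=\langle r,\chi_j\rangle$. By parity,
$$Z_1=-\Omega\beta_2+O(\varepsilon),\qquad Z_2=\Omega\beta_1+O(\varepsilon),\qquad Z_1(0)=Z_2(0)=N\varepsilon.$$
Take $\phi=\chi_j$ in (15). We have $\langle V,g_j\rangle=0$ and $\langle\psi,\{\chi_j,X\}\rangle=\langle X,\Phi''(f)g_j\rangle$. Using (14) and parity, we get
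$$\dot Z_1=\varepsilon Z_2+O(\varepsilon^2+\sqrt\varepsilon\,m^2),\qquad\dot Z_2=\varepsilon Z_1+O(\varepsilon^2+\sqrt\varepsilon\,m^2).$$
As long as $Z_1Z_2\ge N^2\varepsilon^2$, we have $|Z|\ge N\varepsilon$ and $m\lesssim|Z|$. So, for $N$ large and $\theta$ small,
$$\frac d{dt}(Z_1Z_2)\ge\varepsilon|Z|^2(1-C/N-C\theta)\ge\varepsilon Z_1Z_2 .$$
The condition therefore persists, and $Z_1Z_2$ grows without bound. This is a contradiction.

Hence $m>\theta\sqrt\varepsilon$ at some time, and then $|\beta|\gtrsim\sqrt\varepsilon$. Every element of $\mathcal O$ is orthogonal to $g_1$ and $g_2$, so $\Lambda\gtrsim\varepsilon^{1/2}$. This completes the proof of Theorem 1. ∎

In (M1) and (M2), the initial perturbation is $\varepsilon$ times a fixed smooth function. Since $\|\cdot\|_p\ge\|\cdot\|$ for $p\ge2$, this also proves the sharpness statement in Theorem 2. ∎

## 6. The torus: proof of Theorem 4

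Put $f=\cos y$, $\{\phi,\psi\}=\phi_x\psi_y-\phi_y\psi_x$ and $L=1-G$. Up to orientation, the Euler equation is $\partial_t\zeta=\{\zeta,L\zeta\}$. The kernel of $L$ is the first eigenspace $E$, and $\frac12\le L\le1$ on its complement. Thus Lemma 5, (7), (8) and (10) hold with $\alpha=0$, with $E$ in place of $E_2$, with $G$ in place of $6G$, and with $\mathcal T=\mathbb R\sin y$.

*Upper bound.* Let $g\in E$ be at a small distance $s$ from the orbit, and at distance $\delta\le s^{5/4}$ from a rearrangement of $f$. After a translation, $g=(1+a')\cos y+\sigma\cos x$ with $\sigma\ge0$. Comparing $L^2$ norms gives $|a'|\lesssim s^{5/4}$, so $\sigma\asymp s$. Then $g\le-1-\sigma/4$ on a set of measure $\gtrsim\sqrt\sigma$. Hence $\delta\gtrsim s^{5/4}$, and continuity in time gives $\Lambda\lesssim\varepsilon^{4/5}$.

*Lower bound.* Repeat §5.1 with $g=\exp(ix)$ and $\eta=-\frac14\sin y$. Again $\{\cdot,f\}$ acts on $gk$ as multiplication by $4i\eta$. The two zeros of $\eta$ are simple. Using $\eta$ as a coordinate near each zero gives (11) and the same bounds on $\phi$. Hence $\sup_{[0,T]}\|r\|\gtrsim\varepsilon^{4/5}$.

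The initial data are even under $(x,y)\mapsto(-x,-y)$, so $r\perp\sin y$ for all time. Now (10) gives $\Lambda\gtrsim\varepsilon^{4/5}$. ∎
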